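\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\BA{{\mathbb A}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\GO{{\mathfrak O}}
\def\Gm{{\mathfrak m}}
\def\BFI{{\mathbf I}}
\def\BFJ{{\mathbf J}}
\def\tS{{\tilde S}}
\def\tW{{\tilde W}}
\def\wU{{\widehat U}}
\def\Fr{{\rm Fr}}
\def\Har{{\rm Har}}
\def\ex{{\rm ex}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
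\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Translation functors and non-restricted modules]
{Translation functors and non-restricted modules over quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanisaki's theorem that a regular block of the De Concini-Kac type quantized enveloping algebra at an $\ell$-th root of unity, completed at a unipotent Frobenius central character, is equivalent to a category of exotic sheaves. The underlying derived equivalence is proved along the way. The proof uses no differential operators, and $\ell$ need not be a prime power.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a simply-connected simple algebraic group over $\BC$, with maximal torus $H$ and flag manifold $\CB$. For Lie algebras in large positive characteristic, Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, \cite{BMR2} described the derived category of a regular block by coherent sheaves near a Springer fiber. Bezrukavnikov and Mirkovi\'c \cite{BM} then identified the block itself with the heart of the exotic $t$-structure. Tanisaki \cite{T4} proved the counterpart for quantum groups at roots of unity, and deduced Lusztig's multiplicity formula for non-restricted modules. Our purpose is to prove Tanisaki's theorem more simply.

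\subsection{}
Let $U$ be the De Concini-Kac type quantized enveloping algebra of $G$ at a primitive $\ell$-th root of unity $\zeta$. Throughout we assume:
\begin{itemize}
\item[(a1)] $\ell>1$ is odd,
\item[(a2)] $\ell$ is prime to the order of the center of $G$,
\item[(a3)] $\ell$ is prime to $3$ in type $G_2$,
\item[(a4)] $\ell$ is at least the Coxeter number $h_G$.
\end{itemize}
The spectrum of the Frobenius center of $U$ is a group $K$ with an \'etale map $\eta:K\to G$. Fix $k\in K$ such that $x=\eta(k)$ is unipotent. Each weight $\lambda$ determines a central character of $U$ lying over $k$, and we denote by $U_\lambda$ the completion of $U$ at this character. The regular central characters are those given by weights in the fundamental alcove $\CA$. In the notation of \cite{T4}, $U_\lambda$ is $\wU_\zeta(\mathfrak g)^k_{[t]}$ with $t=t_{\lambda-\rho}$.

Let $X$ be the formal neighborhood of the Springer fiber of $x$ in the Grothendieck resolution of $G$, and let $\modu^\ex(\CO_X)\subset D^b(\modu(\CO_X))$ be the category of exotic sheaves. We will construct vector bundles $\CE_\lambda$ on $X$ with an action of $U_\lambda$. They give functors
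\[
\Phi_\lambda:D^b(\modu(\CO_X))\to D^b(\modu(U_\lambda)),\qquad
\Phi_\lambda(\CF)=R\Gamma(X,\CE_\lambda\otimes\CF).
\]

\begin{theorem}\label{thm:main}
Let $\lambda$ be a weight in $\CA$.
\begin{itemize}
\item[(i)] $\Phi_\lambda$ is an equivalence of triangulated categories.
\item[(ii)] $\Phi_\lambda$ induces an equivalence $\modu^\ex(\CO_X)\cong\modu(U_\lambda)$ of abelian categories.
\end{itemize}
\end{theorem}

In \cite{T4} it is further assumed that $\ell$ is a prime power. In that case $\Phi_\lambda$ is the equivalence considered there (Proposition \ref{prop:compare}), so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{T4}. The torus equivariant version is Theorem \ref{thm:torus}.

\subsection{}
Localization at roots of unity was studied by Backelin and Kremnizer \cite{BK} and by Tanisaki. The proof in \cite{T4} takes place on the quantized flag manifold, a non-commutative projective scheme. It rests on two theorems about the ring of differential operators on this scheme: the split Azumaya property \cite{T1}, and the computation of its cohomology \cite{T2}, \cite{T3}. The second is the source of the prime power assumption, which was removed in type $A$ in \cite{TK}. Both theorems are extended in \cite{T4} to partial flag manifolds, in order to compare wall crossing functors with the affine braid group action.

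More recently Vu \cite{Vu} related quantum Harish-Chandra bimodules to the non-commutative Springer resolution by means of Soergel bimodules (see \cite{Lo} for positive characteristic). A localization theorem for more general roots of unity is named there as a further goal.

\subsection{}
We use none of these results. Two arguments replace them.

First, we obtain $\CE_\lambda$ from the most singular block $U_0$, which is a matrix algebra $\End(P)$. At the generic point of $X$, $\CE_\lambda$ is one eigenspace of the double braiding on the tensor product of $P$ with a dual Weyl module. It extends to a vector bundle because $X$ is normal.

Second, we prove that $\Phi_\lambda$ is fully faithful by moving $\lambda$. An adjunction shows that $\Hom(\Phi_\lambda\CF,\Phi_\lambda\CG)$ does not change when $\lambda$ crosses a wall. Translating $\lambda$ by $\ell\nu$ twists $\CF$ and $\CG$ by $\CO(\nu)$. So we are reduced to $\CF=\CO_X$, where the computation takes place in the matrix algebra $U_0$.

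Several ingredients are borrowed. Separating the constituents of a tensor product by central characters goes back to Kostant \cite{Kos} and Beilinson-Bernstein \cite{BB}. Normalizing the bundles by the most singular block, and the treatment of translation and wall crossing functors, follow \cite{BMR}, \cite{BMR2}, \cite{T4}. Formula \eqref{eq:defE} is that of \cite{T1}, where the module structure it requires comes from differential operators. Proposition \ref{prop:finite} is modeled on \cite{Ri}, and the final comparison of $t$-structures is that of \cite[1.6.5]{BM}.

\subsection{}
Sections 2 and 3 state the standard facts that we use on quantum groups and on exotic sheaves. The bundles $\CE_\lambda$ are constructed in Section 4, and Section 5 describes how translation functors act on them. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections 6 and 7. Section 8 treats the torus action.

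We write $\modu(-)$ for the category of finitely generated modules over a ring, or of coherent modules over a sheaf of rings.

\section{Quantum groups}
\subsection{Weights and alcoves}\label{ss:alcoves}
Let $\Delta^+$ be the set of positive roots, $\{\alpha_i\}_{i\in I}$ the simple roots, $W$ the Weyl group, and $Q\subset\Lambda$ the root and weight lattices. Let $\Lambda^+$ be the set of dominant weights, $\varpi_i$ the fundamental weights, and $\rho=\sum_i\varpi_i$. We order $\Lambda$ by dominance and normalize the invariant form by $(\alpha,\alpha)=2$ for short roots. The character of $H$ given by $\lambda$ is denoted by $\theta_\lambda$. Let $B^\pm=HN^\pm$ be the standard Borel subgroups, and $\CB=B^-\backslash G$. The sections of the line bundle $\CO(\nu)$ on $\CB$ are the functions $\varphi$ on $G$ with $\varphi(by)=\theta_\nu(b)\varphi(y)$ for $b\in B^-$.

Let $\tau_\nu$ be the translation by $\ell\nu$. The groups $W_a\subset\tW_a$ are generated by $W$ and the $\tau_\nu$, with $\nu\in Q$ and $\nu\in\Lambda$ respectively. The fundamental alcove $\CA$ is defined by $0<(\mu,\alpha^\vee)<\ell$ for $\alpha\in\Delta^+$. The reflections in its walls are $s_i$ ($i\in I_a=I\sqcup\{0\}$), its stabilizer in $\tW_a$ is $\Omega$, and $|w|$ denotes the length of $w\in\tW_a$.

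For each $i\in I_a$ we fix a weight $\mu_i\in\overline\CA$ whose stabilizer in $W_a$ is $\{1,s_i\}$. For $i\in I$ take $\mu_i=\rho-\varpi_i$. For $i=0$ take $\mu_0=\rho+(\ell-h_G+1)\varpi_j/n_j$, where $n_j$ is a smallest coefficient of the highest coroot. This is a weight, since either $n_j=1$, or $n_j=2$ and $h_G$ is even.

\begin{lemma}[{\cite[II.7.7]{JanB}}]\label{lem:J}
Let $\lambda,\mu\in\Lambda$ lie in the closure of one alcove, and let $\xi$ be a weight of the Weyl module with extremal weight $\mu-\lambda$. If $\lambda+\xi\in\tW_a\mu$, then $\lambda+\xi=w\mu$ for some $w\in W_a$ fixing $\lambda$. In particular, $\xi$ is extremal.
\end{lemma}

Here $\lambda+\xi\in W_a\mu$, because $\ell\Lambda\cap Q=\ell Q$ by (a2). The lemma then follows from $(\xi,\xi)\leqq(\mu-\lambda,\mu-\lambda)$, since the points of $W_a\mu$ nearest to $\lambda$ are the $w\mu$ with $w\lambda=\lambda$. Primality of $\ell$ plays no role.

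\subsection{Quantized enveloping algebra}
Put $m=|\Lambda/Q|$, and choose $\zeta^{1/m}$ to be an $\ell$-th root of unity. Let $\BA$ be the local ring of $\BC[q^{1/m}]$ at $\zeta^{1/m}$, and $\BF$ its field of fractions. Let $U_\BF$ be the quantized enveloping algebra with generators $e_i$, $f_i$, $k_\lambda$ ($\lambda\in\Lambda$) and comultiplication
\[
e_i\mapsto e_i\otimes1+k_{\alpha_i}\otimes e_i,\qquad
f_i\mapsto f_i\otimes k_{-\alpha_i}+1\otimes f_i,\qquad
k_\lambda\mapsto k_\lambda\otimes k_\lambda.
\]
These elements generate the $\BA$-form $U_\BA$, whose specialization at $\zeta$ is $U$. Let $U^L$ be the specialization of Lusztig's form, and $\CC$ the category of finite-dimensional integrable $U^L$-modules. Objects of $\CC$ are $U$-modules through $U\to U^L$. Finite-dimensional $G$-modules are objects of $\CC$ through Lusztig's Frobenius homomorphism, which multiplies weights by $\ell$.

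Define $t_\lambda\in H$ by $\theta_\mu(t_\lambda)=\zeta^{2(\lambda,\mu)}$. This identifies $\Lambda/\ell\Lambda$ with $\{t\in H\mid t^\ell=1\}$. We use the same symbol over $\BA$, with $q$ in place of $\zeta$.

\subsection{Quantized coordinate algebra}\label{ss:A}
Let $\CO_\zeta(G)$ be the algebra of matrix coefficients of objects of $\CC$, on which $U^L$ acts by $(u\varphi)(u')=\varphi(u'u)$. For an integrable module $N$ over the negative Borel subalgebra $U^L(\mathfrak b^-)$, set
\[
\Ind N=\{\phi\in N\otimes\CO_\zeta(G)\mid \phi(yu)=y\phi(u)\ \ (y\in U^L(\mathfrak b^-),\ u\in U^L)\}.
\]
The spaces $A(\mu)=\Ind\BC_\mu$ form a graded subalgebra $A$ of $\CO_\zeta(G)$, and its multiplication is $U^L$-linear. We use the following facts.
\begin{itemize}
\item[(A1)] $A(\mu)=0$ unless $\mu\in\Lambda^+$. For $\mu\in\Lambda^+$ it is the dual Weyl module. Thus it contains the simple module of highest weight $\mu$, and it is the specialization of an $\BA$-form of a simple $U_\BF$-module. Moreover $R^1\Ind\BC_\mu=0$ for $\mu\in\Lambda^+$ (Kempf vanishing; see \cite{APW}, and \cite{RH} for arbitrary $\ell$).
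\item[(A2)] The Frobenius homomorphism embeds $A_1=\bigoplus_\nu\Gamma(\CB,\CO(\nu))$ in the center of $A$, with $A_1(\nu)\subset A(\ell\nu)$ (see \cite{DL}).
\end{itemize}

\subsection{$R$-matrix}
Let $e_\beta,f_\beta$ be Lusztig's root vectors and $q_\beta=q^{(\beta,\beta)/2}$. The quasi-$R$-matrix is an ordered product \cite[Chapter 8]{JanQ}
\begin{equation}\label{eq:R}
\CR=\prod_{\beta\in\Delta^+}\sum_{n\geqq0}(-1)^nq_\beta^{-n(n-1)/2}(q_\beta-q_\beta^{-1})^n\,
\frac{e_\beta^n\otimes f_\beta^n}{[n]_{q_\beta}!}.
\end{equation}
The denominators can be absorbed in either tensor factor. So for $V\in\CC$ and any $U$-module $M$ we have bijections $R^{V,M}:V\otimes M\to M\otimes V$ and $R^{M,V}:M\otimes V\to V\otimes M$. Each first applies $k_{-\xi}$ to $M$, where $\xi$ is the weight in $V$, then applies $\CR$, and then exchanges the factors.

Let $\vartheta$ be the ribbon twist. It is a natural automorphism of integrable modules, defined over $\BA$, and equals $q^{(\mu,\mu+2\rho)}$ on the simple $U_\BF$-module of highest weight $\mu$. Set
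\[
\sigma_{V,M}=(R^{M,V}R^{V,M})^{-1}(\vartheta_V\otimes1).
\]
This is the action of an element $\sigma_V\in\End(V)\otimes U$, which is natural in $V$. The definition also makes sense over $\BA$. For finite-dimensional integrable $U_\BF$-modules, Drinfeld's formula for the double braiding \cite{Dr} reads
\begin{equation}\label{eq:Dr}
\sigma_{V,M}=\vartheta_{V\otimes M}\,(1\otimes\vartheta_M)^{-1}.
\end{equation}
These modules $M$ separate the elements of $U_\BF$ \cite[5.11]{JanQ}. Hence, when $V$ lifts to $\BA$, identities in $\End(V)\otimes U$ can be checked using \eqref{eq:Dr}. In particular, if $V$ and $V'$ are dual Weyl modules and $M$ is any $U$-module, then $\sigma_{V,M}$ is $U$-linear and
\begin{equation}\label{eq:cocycle}
\sigma_{V\otimes V',M}=\sigma_{V,V'\otimes M}\,(1\otimes\sigma_{V',M}).
\end{equation}

\subsection{Center}
Let $Z$ be the center of $U$. The Frobenius center $Z_\Fr$ is generated by $e_\beta^\ell$, $f_\beta^\ell$, $k_{\ell\lambda}$. It is the coordinate algebra of
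\[
K=\{(n_1s,n_2s^{-1})\mid n_1\in N^+,\ n_2\in N^-,\ s\in H\},
\]
and $\eta(x_1,x_2)=x_1x_2^{-1}$. We use the usual identification by the Drinfeld pairing (\cite{DP}, \cite{Gav}), which in terms of \eqref{eq:R} is as follows.

Let $V$ be a $G$-module. Only the terms of \eqref{eq:R} with $\ell\mid n$ act non-trivially on $V$, and they sum to exponentials. So, up to the exchange of factors, $R^{V,M}$ and $R^{M,V}$ are given by points $n_+s^{-1}\in B^+(Z_\Fr)$ and $n_-s^{-1}\in B^-(Z_\Fr)$. Here $\theta_\lambda(s)=k_{\ell\lambda}$, and the coordinates of $n_+$ and $n_-$ are non-zero multiples of the $f_\beta^\ell$ and the $e_\beta^\ell$ respectively. The isomorphism $\Spec Z_\Fr\cong K$ is $(sn_+^{-1},n_-s^{-1})$. Since $\vartheta_V=1$, we get
\begin{equation}\label{eq:eta}
\sigma_V=\eta\in G(Z_\Fr)\quad\text{on every $G$-module $V$}.
\end{equation}

Put $d=\ell^{|\Delta^+|}$. We use the following facts.
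\begin{itemize}
\item[(Z1)] $Z_\Fr$ is a Hopf subalgebra, over which $U$ is free of finite rank. It acts on objects of $\CC$ by the counit. Every simple $U$-module on which $Z_\Fr$ acts by the counit comes from an object of $\CC$ (\cite{DP}, \cite{Lu}).
\item[(Z2)] The center of $U_\BA$ is $\BA\otimes\CO(H)^W$, where $z$ acts on a module of highest weight $\mu$ by $z(t_{\mu+\rho})$. Let $Z_\Har\cong\CO(H/W)$ be its specialization. Then $Z$ is a domain, and
\[
\Spec Z=K\times_{H/W}H/W
\]
with respect to $K\xrightarrow{\eta}G\to H/W$ and $[t]\mapsto[t^\ell]$. Over the field of fractions of $Z$, the algebra $U$ is central simple of degree $d$ (\cite{DKP}, \cite{DP}).
\item[(Z3)] $U$ has finite global dimension, and is an Azumaya algebra over the smooth locus of $\Spec Z$ (\cite{BrGoo}).
\end{itemize}

\section{Exotic sheaves}
\subsection{Grothendieck resolution}\label{ss:X}
Let $S$ be the completed local ring of $K$ at $k$, or equivalently of $G$ at $x$, and let $\Gm$ be its maximal ideal. As in \cite{BM} and \cite{T4}, the formal neighborhood $X$ means the scheme
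\[
X=\tilde G\times_G\Spec S,\qquad \tilde G=\{(B^-y,g)\in\CB\times G\mid ygy^{-1}\in B^-\}.
\]
For $i\in I$ define $X_i$ in the same way, with the minimal parabolic subgroup $P_i^-$ in place of $B^-$. Let $\pi_i:X\to X_i$ be the projection. The exponential map identifies these schemes with their Lie algebra analogues. The following properties are standard (see \cite{BMR2}, \cite{Ri}).
\begin{itemize}
\item[(X1)] $X$ is regular, integral and projective over $S$, and $R\Gamma(X,\CO_X)$ is the ring $\tS=S\otimes_{\CO(H/W)}\CO(H)$. This ring is local, and free of rank $|W|$ over $S$. The function field $F$ of $X$ is a Galois extension of that of $S$, with group $W$.
\item[(X2)] $X_i$ is regular with function field $F^{s_i}$, and $X$ is a closed subscheme of the $\mathbb P^1$-bundle $X_i\times_{P_i^-\backslash G}\CB$ over $X_i$. We have $R\pi_{i*}\CO_X=\CO_{X_i}\otimes_{\tS^{s_i}}\tS$, which is free of rank two.
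\item[(X3)] $X\times_{X_i}X$ is reduced. Its irreducible components are the diagonal and the closure $\Gamma_i$ of the graph of $s_i$.
\end{itemize}

\subsection{Braid group action}
The extended affine braid group has generators $b_w$ ($w\in\tW_a$) and relations $b_{ww'}=b_wb_{w'}$ for $|ww'|=|w|+|w'|$. By \cite{Ri}, \cite{BR}, \cite[1.3.2]{BM} it acts weakly on $D^b(\modu(\CO_X))$. We write $\BFJ_b$ for the action and $\BFJ_w=\BFJ_{b_w}$. For $i\in I$ the functor $\BFJ_{s_i}$ has integral kernel $\CO_{\Gamma_i}$, and for $\nu\in\Lambda^+$ the functor $\BFJ_{\tau_\nu}$ is $\CO(\nu)\otimes-$. We take a right action, $\BFJ_{bb'}\cong\BFJ_{b'}\BFJ_b$. This is the order in which wall crossing functors compose in \cite[Section 9]{T4}. The opposite convention is treated in Remark \ref{rem:left}.

We also use the following description of the inverse \cite[5.2, 5.3]{Ri}. The kernel of $\BFJ_{s_i}^{-1}$ is the ideal sheaf of the diagonal in $X\times_{X_i}X$, and it gives a distinguished triangle
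\begin{equation}\label{eq:triangle}
\BFJ_{s_i}^{-1}\CF\to L\pi_i^*R\pi_{i*}\CF\to\CF\xrightarrow{+1},
\end{equation}
whose second arrow is the counit. By (X2) it follows that
\begin{equation}\label{eq:JO}
\BFJ_w\CO_X\cong\CO_X\qquad(w\in W).
\end{equation}

Call $b$ positive if it is a product of elements $b_w$. By \cite[1.5.1]{BM} the categories
\begin{align*}
D_\ex^{\leqq0}&=\{\CF\mid R\Gamma(\BFJ_b\CF)\in D^{\leqq0}\text{ for all positive }b\},\\
D_\ex^{\geqq0}&=\{\CF\mid R\Gamma(\BFJ_b^{-1}\CF)\in D^{\geqq0}\text{ for all positive }b\}
\end{align*}
form a $t$-structure. Its heart is $\modu^\ex(\CO_X)$.

\section{Vector bundles}
\subsection{Blocks}
Set $\wU=U\otimes_{Z_\Fr}S$. By (Z2) the points of $\Spec Z$ over $k$ are the $(k,[t_\lambda])$. Hence $\wU=\prod_{\lambda\in\Lambda/\tW_a}U_\lambda$, where $U_\lambda$ is the completion of $U$ at $(k,[t_\lambda])$.

Let $h\in H(\tS)$ be the point given by $X\to B^-/N^-=H$. It specializes to $1$, so it has a unique $\ell$-th root $\tilde t\in H(\tS)$ specializing to $1$. For $\lambda\in\Lambda$ define an $S$-algebra homomorphism
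\[
\chi_\lambda:Z\otimes_{Z_\Fr}S\to\tS,\qquad \chi_\lambda(z)=z(\tilde t\,t_\lambda)\quad(z\in Z_\Har).
\]
Since $\tilde t$ is a generic point of $H$, we have $\chi_\lambda=\chi_\mu$ only if $\lambda-\mu\in\ell\Lambda$.

\begin{lemma}\label{lem:blocks}
\begin{itemize}
\item[(i)] $U_0\cong\End_S(P)$ for a free $S$-module $P$ of rank $d$, and $Z$ acts on $P\otimes_S\tS$ by $\chi_0$.
\item[(ii)] If $\lambda\in\CA$, then $t_\lambda$ has trivial stabilizer in $W$, and $\chi_\lambda$ is surjective.
\item[(iii)] $U\otimes_{Z,\chi_\lambda}F$ is central simple of degree $d$ over $F$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $[t]\mapsto[t^\ell]$ is \'etale at $[1]$. So the completion of $Z$ at $(k,[1])$ is $S$, and $\chi_0$ restricts on it to the inclusion $S\subset\tS$. By (Z3), $U_0$ is an Azumaya algebra over $S$. It splits because $S$ is complete with residue field $\BC$.

(ii) If $wt_\lambda=t_\lambda$, then $w\lambda-\lambda\in\ell\Lambda\cap Q=\ell Q$, which forces $w=1$. So $Z_\Har$ contains formal coordinates on $H$ at $t_\lambda$. Their images generate the maximal ideal of $\tS/\Gm\tS$, and Nakayama's lemma applies.

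(iii) $\chi_\lambda$ is injective on $Z_\Fr$, hence on the domain $Z$, which is finite over $Z_\Fr$. Now use (Z2).
\end{proof}

This section is devoted to the following theorem. After it, the construction will be needed only in Proposition \ref{prop:compare}. Put
\[
a_\xi=\zeta^{(\xi,\xi)}\theta_\xi(\tilde t)\in\tS\qquad(\xi\in\Lambda).
\]
These elements are pairwise distinct.

\begin{theorem}\label{thm:bundles}
There are vector bundles $\CE_\lambda$ $(\lambda\in\Lambda)$ of rank $d$ on $X$, with $\CO_X$-linear actions of $U$ in which $Z$ acts by $\chi_\lambda$, having the following properties.
\begin{itemize}
\item[(E1)] $\CE_0=P\otimes_S\CO_X$, and $\CE_{\lambda+\ell\nu}\cong\CE_\lambda\otimes\CO(\nu)$.
\item[(E2)] For $V\in\CC$, the sheaf $V\otimes\CE_\lambda$ has a $U$-stable filtration with subquotients $\CE_{\lambda+\xi}$. Here $\xi$ runs through the weights of $V$ with multiplicity, and lower weights occur nearer the bottom.
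\item[(E3)] For $\lambda\in\Lambda^+$, $\CE_\lambda$ is a quotient of $A(\lambda)\otimes\CE_0$. At the generic point the kernel is the image of $\sigma_{A(\lambda)}-a_\lambda$.
\end{itemize}
\end{theorem}

\subsection{The sheaves $\GO[\lambda]$}
Let $\GO[\lambda]$ be the sheaf on $\CB$ associated with the graded $A_1$-module $\bigoplus_\nu A(\lambda+\ell\nu)$. Locally, $\bigoplus_\lambda\GO[\lambda]$ is the graded algebra obtained from $A$ by inverting one element of each $A_1(\varpi_i)$. Since $U$ acts on $A_1$ by the counit, it acts $\CO_\CB$-linearly on $\GO[\lambda]$. We have $\GO[\lambda+\ell\nu]=\GO[\lambda]\otimes\CO(\nu)$. Put $\GO=\GO[0]$.

\begin{lemma}\label{lem:O}
\begin{itemize}
\item[(i)] For $V\in\CC$, the sheaf $V\otimes\GO[\lambda]$ has a filtration by $U$-stable right $\GO$-submodules, with subquotients $\GO[\lambda+\xi]$ arranged as in {\rm(E2)}.
\item[(ii)] $\GO[\lambda]$ is coherent over $\CO_\CB$, and $A(\kappa)\GO[\lambda]=\GO[\kappa+\lambda]$ for $\kappa\in\Lambda^+$.
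\item[(iii)] $\GO[\lambda]$ is locally a finitely generated projective right $\GO$-module. Any graded module $M$ over $\bigoplus_\lambda\GO[\lambda]$ satisfies $M_\lambda=\GO[\lambda]\otimes_\GO M_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a complete $U^L(\mathfrak b^-)$-stable flag in $V$, with lower weights nearer the bottom. The tensor identity
\[
V\otimes A(\mu)\cong\Ind(V\otimes\BC_\mu),\qquad
v\otimes\varphi\mapsto\Bigl(u\mapsto\sum u_{(0)}v\otimes\varphi(u_{(1)})\Bigr)
\]
commutes with $U^L$ and with right multiplication by $A$. So the flag induces a filtration of the right $A$-module $V\otimes A$. If $\mu+\xi$ is dominant for all weights $\xi$ of $V$, then by (A1) the subquotients in degree $\mu$ are the $A(\mu+\xi)$. Passing to sheaves gives (i).

If $V$ is $A(\kappa)$ or $A_1(\varpi_i)$, its top quotient is $v\mapsto v(1)$, so the map onto the top subquotient is the multiplication. Thus for all sufficiently dominant $\mu$ we have
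\[
A(\kappa)A(\mu)=A(\kappa+\mu),\qquad A_1(\varpi_i)A(\mu)=A(\mu+\ell\varpi_i).
\]
The second equality shows that $A(\mu)$ generates $\GO[\mu]$ over $\CO_\CB$ for such $\mu$. This gives coherence, and the first equality gives the rest of (ii).

Every weight is dominant modulo $\ell\Lambda$, so (ii) gives $\GO[\kappa]\GO[\lambda]=\GO[\kappa+\lambda]$ for all $\kappa,\lambda$. In other words, $\bigoplus_\lambda\GO[\lambda]$ is strongly graded, and (iii) holds for every strongly graded ring \cite{Da}.
\end{proof}

\subsection{The generic point}
By a module of type $\lambda$ we mean a finite-dimensional $F$-vector space $M$ with an $F$-linear action of $U$, in which $Z$ acts by $\chi_\lambda$. For $V\in\CC$, let $(V\otimes M)^\xi$ be the generalized eigenspace of $\sigma_{V,M}$ for the eigenvalue
\[
a_{\lambda+\xi}/a_\lambda=\zeta^{(\xi,\xi)}\theta_\xi(\tilde t\,t_\lambda).
\]
It is an exact functor of $V$.

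\begin{lemma}\label{lem:eigen}
Let $M$ be of type $\lambda$.
\begin{itemize}
\item[(i)] If $V=A(\kappa)$, then $\sigma_{V,M}$ is diagonalizable, and $V\otimes M=\bigoplus_\xi(V\otimes M)^\xi$ with $\xi$ running through the set of weights of $V$. The summand $(V\otimes M)^\xi$ is of type $\lambda+\xi$.
\item[(ii)] Let $V\to V'$ be a morphism in $\CC$ whose kernel and cokernel have only weights $<\kappa$. Then $(V\otimes M)^\kappa\to(V'\otimes M)^\kappa$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We work over $\BA$. Let $z$ be central in $U_\BA$, and let $\delta(z)\in\End(V)\otimes U_\BA$ be the image of its coproduct. For a variable $t\in H$ put $a_\xi(t)=q^{(\xi,\xi)}\theta_\xi(t)$, and consider
\begin{equation}\label{eq:Kos}
\prod_\xi(\sigma_V-a_\xi(t)),\qquad
\sum_\xi\bigl(\delta(z)-z(tt_\xi)\bigr)\prod_{\xi'\ne\xi}(\sigma_V-a_{\xi'}(t)).
\end{equation}
These are polynomials in the commuting elements $\sigma_V$ and $\delta(z)$, and their coefficients are $W$-invariant functions of $t$. By (Z2) they define elements of $\End(V)\otimes U_\BA$.

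On the tensor product of $V$ with the simple $U_\BF$-module of highest weight $\mu$, the coefficients are evaluated at $t=t_{\mu+\rho}$. Each simple summand has highest weight $\mu+\xi$ for some weight $\xi$ of $V$. On it $\delta(z)=z(tt_\xi)$, and $\sigma_V=a_\xi(t)$ by \eqref{eq:Dr}. Hence both elements \eqref{eq:Kos} are zero.

Now specialize to $\zeta$ and act on $V\otimes M$, so that $t=\tilde t\,t_\lambda$. The $a_\xi(t)$ are distinct, so the first identity gives the decomposition. The second shows that $Z_\Har$ acts on $(V\otimes M)^\xi$ by $\chi_{\lambda+\xi}$. By (Z1), $Z_\Fr$ acts on $V\otimes M$ by the same scalars as on $M$.

(ii) Every composition factor of the kernel or cokernel embeds in some $A(\kappa')$ with $\kappa'<\kappa$, and $(A(\kappa')\otimes M)^\kappa=0$ by (i).
\end{proof}

Put $E_0=P\otimes_SF$. For $\lambda\in\Lambda^+$ put $E_\lambda=(A(\lambda)\otimes E_0)^\lambda$, viewed as a quotient of $A(\lambda)\otimes E_0$. It is of type $\lambda$.

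\begin{lemma}\label{lem:generic}
$\bigoplus_{\lambda\in\Lambda^+}E_\lambda$ is a quotient of the left $A$-module $A\otimes E_0$. The action of $A_1(\nu)$ factors through an isomorphism $\CO(\nu)_F\otimes_FE_\lambda\cong E_{\lambda+\ell\nu}$, where $\CO(\nu)_F$ is the fiber of $\CO(\nu)$ at the generic point of $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:eigen}(i), $A(\kappa)\otimes A(\lambda)\otimes E_0$ is the direct sum of the spaces $(A(\kappa)\otimes(A(\lambda)\otimes E_0)^{\xi'})^\xi$ with $\xi\leqq\kappa$ and $\xi'\leqq\lambda$. By \eqref{eq:cocycle}, $\sigma_{A(\kappa)\otimes A(\lambda)}$ acts on such a summand by $a_{\xi+\xi'}$. The eigenvalue $a_{\kappa+\lambda}$ therefore occurs only on $(A(\kappa)\otimes E_\lambda)^\kappa$.

The multiplication $A(\kappa)\otimes A(\lambda)\to A(\kappa+\lambda)$ is a morphism in $\CC$, so it commutes with $\sigma$. Hence every other summand maps to zero in $E_{\kappa+\lambda}$. This proves the first assertion. The multiplication is bijective in the highest weight, so by Lemma \ref{lem:eigen}(ii) the action map is the composite
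\[
A(\kappa)\otimes E_\lambda\twoheadrightarrow(A(\kappa)\otimes E_\lambda)^\kappa\xrightarrow{\ \cong\ }E_{\kappa+\lambda}.
\]

Take $\kappa=\ell\nu$. Lemma \ref{lem:eigen}(ii), applied to $A_1(\nu)\subset A(\ell\nu)$, allows us to replace $A(\ell\nu)$ by $A_1(\nu)$ in this composite. Let $(B^-y,g)$ be the generic point of $X$, so that $ygy^{-1}\in hN^-$. By \eqref{eq:eta}, $\sigma$ acts on $A_1(\nu)\otimes E_\lambda$ as $g\otimes1$. The relevant eigenvalue is $a_{\lambda+\ell\nu}/a_\lambda=\theta_\nu(h)$, which is a simple eigenvalue of $g$ on $A_1(\nu)\otimes F$. The corresponding quotient is evaluation at $y$, because
\[
(g\varphi)(y)=\varphi(yg)=\theta_\nu(h)\varphi(y).\qedhere
\]
\end{proof}

Thus every non-zero $\varphi\in A_1(\nu)$ maps $E_\lambda$ bijectively onto $E_{\lambda+\ell\nu}$. Inverting these elements, we obtain a graded module $\bigoplus_{\lambda\in\Lambda}E_\lambda$ over the generic stalk of $\bigoplus_\lambda\GO[\lambda]$, with the same components in dominant degrees. Rational functions on $\CB$ act on it through $F$, the action maps are $U$-linear, and $E_\lambda$ is of type $\lambda$ for every $\lambda$.

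\subsection{Proof of Theorem \ref{thm:bundles}}
We keep the notation $\GO[\lambda]$ for the pull-backs to $X$. We claim that $\GO$ preserves the lattice $\CE_0=P\otimes_S\CO_X$ in $E_0$.

Work on an affine open subset of $X$. The module $\GO\CE_0\subset E_0$ is finitely generated by Lemma \ref{lem:O}(ii). It is stable under $U$, hence under $\End_S(P)$. So it equals $P\otimes_S\mathfrak j$ for a non-zero fractional ideal $\mathfrak j$. A section of $\GO$ acts on $E_0$ by a matrix over $F$, and each entry of this matrix preserves $\mathfrak j$. The entries are therefore integral over $\CO_X$. They lie in $\CO_X$ because $X$ is normal, which proves the claim.

We can now define
\begin{equation}\label{eq:defE}
\CE_\lambda=\GO[\lambda]\otimes_\GO\CE_0,
\end{equation}
with the diagonal action of $U$. By Lemma \ref{lem:O}(iii) it is locally a direct summand of a sum of copies of $\CE_0$, hence a vector bundle, and its generic fiber is $E_\lambda$. So $Z$ acts on it by $\chi_\lambda$. Property (E1) is clear, and (E3) follows from Lemma \ref{lem:O}(ii) and the definition of $E_\lambda$. The filtration of Lemma \ref{lem:O}(i) splits locally, since its subquotients are projective. This gives (E2).

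The rank $r_\lambda$ of $\CE_\lambda$ is periodic in $\lambda$ by (E1). By (E2) it is the average of the $r_{\lambda+\xi}$ over the weights $\xi$ of any $V\in\CC$. At a point $\lambda$ where it is maximal, this forces $r_{\lambda+\xi}=r_\lambda$ for all $\xi\in\Lambda$. So the rank is constant, equal to $r_0=d$. \qed

\medskip
By Lemma \ref{lem:blocks}(iii), a $U$-linear endomorphism of $\CE_\lambda$ is generically a scalar. Hence
\begin{equation}\label{eq:End}
\End_{U\otimes\CO_X}(\CE_\lambda)=\tS.
\end{equation}

\section{Translation functors}
\subsection{Translation of the bundles}
By (Z1), tensoring with $V\in\CC$ is an exact functor on $\wU$-modules. Let $p_\mu$ be the projection onto the block $U_\mu$. Suppose that $\kappa,\mu\in\Lambda$ lie in the closure of one alcove, and let $L\in\CC$ be the simple module with extremal weight $\mu-\kappa$. Define
\[
T_{\mu\kappa}:\modu(U_\kappa)\to\modu(U_\mu),\qquad T_{\mu\kappa}M=p_\mu(L\otimes M).
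\]
We have $T_{w\mu,w\kappa}=T_{\mu\kappa}$ for $w\in\tW_a$. Both duals of $L$ are simple with extremal weight $\kappa-\mu$, so $T_{\kappa\mu}$ is left and right adjoint to $T_{\mu\kappa}$. These functors and adjunctions apply equally to sheaves of $\wU$-modules. They commute with inverse and direct images and with tensor products over $\CO_X$. From (E2) and Lemma \ref{lem:J} we get at once:

\begin{lemma}\label{lem:T}
$T_{\mu\kappa}\CE_\kappa$ has a filtration whose subquotients are the $\CE_{\mu'}$, where $\mu'$ runs once through the orbit of $\mu$ under the stabilizer of $\kappa$ in $W_a$. Lower weights occur nearer the bottom. In particular, if $\kappa$ lies in an open alcove, then $T_{\mu\kappa}\CE_\kappa\cong\CE_\mu$ and $T_{\mu\kappa}\Phi_\kappa\cong\Phi_\mu$.
\end{lemma}

From now on $\lambda$ is a fixed weight in $\CA$. The lemma gives
\begin{equation}\label{eq:T0}
T_{0\lambda}\Phi_\lambda\CF\cong\Phi_0\CF=P\otimes_SR\Gamma(\CF).
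\end{equation}

\subsection{Wall crossing}
For $i\in I_a$ put $T=T_{\mu_i\lambda}$ and $T'=T_{\lambda\mu_i}$. The unit and the counit define two complexes of exact functors
\[
\BFI_i^*=[\Id\to T'T]\ \text{ in degrees }-1,0,\qquad
\BFI_i^!=[T'T\to\Id]\ \text{ in degrees }0,1.
\]
They act on $D^b(\modu(U_\lambda))$, and $\BFI_i^*$ preserves $D^{\leqq0}$.

The functor $\BFI_i^!$ is left adjoint to $\BFI_i^*$. Indeed, for complexes $M$ and $N$, the adjunctions identify both $\Hom^\bullet(\BFI_i^!M,N)$ and $\Hom^\bullet(M,\BFI_i^*N)$ with the cone of $\Hom^\bullet(M,N)\to\Hom^\bullet(TM,TN)$. Both functors preserve acyclic complexes, so the adjunction passes to the derived category.

\begin{proposition}\label{prop:wall}
Let $w\in W_a$ and $i\in I_a$, and write $\{w\lambda,ws_i\lambda\}=\{\kappa,\kappa'\}$ with $\kappa<\kappa'$. Then $\BFI_i^*\Phi_\kappa\cong\Phi_{\kappa'}$ and $\BFI_i^!\Phi_{\kappa'}\cong\Phi_\kappa$.
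\end{proposition}
\begin{proof}
Put $\mu=w\mu_i$. Lemma \ref{lem:T} gives $T\CE_\kappa\cong\CE_\mu\cong T\CE_{\kappa'}$ and an exact sequence
\begin{equation}\label{eq:ses}
0\to\CE_\kappa\to T'\CE_\mu\to\CE_{\kappa'}\to0.
\end{equation}
By adjunction and \eqref{eq:End}, the unit is a basis of the $\tS$-module $\Hom(\CE_\kappa,T'\CE_\mu)$. So the first map in \eqref{eq:ses} is the unit multiplied by an element of $\tS$. This element is invertible, because the map vanishes nowhere. In the same way, the second map is the counit multiplied by an invertible element. Hence $\BFI_i^*\CE_\kappa$ is quasi-isomorphic to $\CE_{\kappa'}$, and $\BFI_i^!\CE_{\kappa'}$ to $\CE_\kappa$.
\end{proof}

\subsection{The finite walls}
\begin{lemma}\label{lem:descent}
For $i\in I$ we have $\CE_{\mu_i}\cong\pi_i^*\CG$ for a vector bundle $\CG$ on $X_i$ with an action of $\wU$.
\end{lemma}
\begin{proof}
By (E3), $\CE_{\mu_i}$ defines a morphism $f$ from $X$ to the Grassmannian $\mathrm{Gr}$ of rank $d$ quotients of the free $S$-module $A(\mu_i)\otimes P$. The operator $\sigma$ is defined over $S$, and $a_{\mu_i}\in F^{s_i}$. So, again by (E3), $f$ factors through $\pi_i$ at the generic point. By (X3) the two pull-backs of $f$ to $X\times_{X_i}X$ then agree, so $f$ is constant on the fibers of $\pi_i$.

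The image of $(\pi_i,f)$ in $X_i\times_S\mathrm{Gr}$ is therefore finite and birational over the normal scheme $X_i$. Hence it is the graph of a morphism $X_i\to\mathrm{Gr}$. Let $\CG$ be the corresponding quotient bundle. Its kernel is $U$-stable, because it is so generically.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\pi:X\to Y$ be either $\pi_i$ or the morphism to $\Spec S$. Let $\CH$ be a vector bundle of rank $d\cdot\deg\pi$ on $Y$ with an action of $\wU$, and let
\[
0\to\CN\to\pi^*\CH\to\CE_\lambda\to0
\]
be an exact sequence of $\wU\otimes_S\CO_X$-modules with $R^1\pi_*\CN=0$. Then $\CH\to\pi_*\CE_\lambda$ is an isomorphism.
\end{lemma}
\begin{proof}
The map $\CH\otimes\pi_*\CO_X\to\pi_*\CE_\lambda$ is surjective, and $\tS$ generates $\pi_*\CO_X$ over $\CO_Y$. By Lemma \ref{lem:blocks}(ii), every element of $\tS$ acts on $\CE_\lambda$ as some central element of $\wU$. So the image of $\CH$ is already stable under $\tS$, and $\CH\to\pi_*\CE_\lambda$ is surjective. It is injective because $\CH$ is locally free and the ranks agree.
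\end{proof}

\begin{proposition}\label{prop:finite}
For $w\in W$ we have $\Phi_{w\lambda}\cong\Phi_\lambda\circ(\BFJ_{w^{-1}})^{-1}$.
\end{proposition}
\begin{proof}
First let $w=s_i$. By Lemma \ref{lem:descent}, the sequence \eqref{eq:ses} takes the form
\[
0\to\CE_{s_i\lambda}\to\pi_i^*\CH\to\CE_\lambda\to0,\qquad \CH=T'\CG.
\]
The weights $\lambda+\ell\rho$ and $s_i\lambda+\ell\rho$ are dominant. By (E1) and (E3), $\CE_\lambda$ and $\CE_{s_i\lambda}$ are thus quotients of sums of copies of $\CO(-\rho)$ on the $\mathbb P^1$-bundle in (X2). This line bundle has degree $-1$ on the fibers, so $\CE_\lambda$ and $\CE_{s_i\lambda}$ have no higher direct images under $\pi_i$. Lemma \ref{lem:push} now gives $\CH\cong R\pi_{i*}\CE_\lambda$.

Comparing with \eqref{eq:triangle}, we get $\BFJ_{s_i}^{-1}\CE_\lambda\cong\CE_{s_i\lambda}$ as sheaves of $\wU$-modules. The kernel of $\BFJ_{s_i}^{-1}$ is symmetric in the two factors, so the projection formula gives
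\[
\Phi_\lambda\BFJ_{s_i}^{-1}\CF\cong R\Gamma\bigl((\BFJ_{s_i}^{-1}\CE_\lambda)\otimes\CF\bigr)\cong\Phi_{s_i\lambda}\CF.
\]

For general $w$ we use induction on the length. If $|ws_i|>|w|$, then $ws_i\lambda<w\lambda$. Applying Proposition \ref{prop:wall} twice, we obtain
\[
\Phi_{ws_i\lambda}\cong\BFI_i^!\Phi_\lambda(\BFJ_{w^{-1}})^{-1}
\cong\Phi_{s_i\lambda}(\BFJ_{w^{-1}})^{-1}
\cong\Phi_\lambda(\BFJ_{w^{-1}}\BFJ_{s_i})^{-1},
\]
and $\BFJ_{w^{-1}}\BFJ_{s_i}\cong\BFJ_{(ws_i)^{-1}}$.
\end{proof}

\section{Equivalence of derived categories}
In this section we prove Theorem \ref{thm:main}(i).

\subsection{The structure sheaf}
\begin{lemma}\label{lem:PO}
$\Phi_\lambda\CO_X\cong T_{\lambda0}P$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:T}, the bundle $T_{\lambda0}\CE_0=(T_{\lambda0}P)\otimes_S\CO_X$ is filtered by the $\CE_{w\lambda}$ ($w\in W$), with $\CE_\lambda$ on top. By Proposition \ref{prop:finite} and \eqref{eq:JO}, all the $\CE_{w\lambda}$ have isomorphic cohomology. Let $n$ be the highest degree in which it is non-zero. Then $H^n(T_{\lambda0}\CE_0)\to H^n(\CE_\lambda)$ is surjective, so $n=0$ by (X1). Now apply Lemma \ref{lem:push} with $\CH=T_{\lambda0}P$.
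\end{proof}

\subsection{Full faithfulness}
For $\kappa\in W_a\lambda$ consider the bifunctor
\[
H_\kappa(\CF,\CG)=\Hom(\Phi_\kappa\CF,\Phi_\kappa\CG)
\]
on $D^b(\modu(\CO_X))$. For $\kappa<\kappa'$ as in Proposition \ref{prop:wall} we have
\[
H_{\kappa'}(\CF,\CG)\cong\Hom(\Phi_{\kappa'}\CF,\BFI_i^*\Phi_\kappa\CG)
\cong\Hom(\BFI_i^!\Phi_{\kappa'}\CF,\Phi_\kappa\CG)\cong H_\kappa(\CF,\CG).
\]
So all the $H_\kappa$ are isomorphic. Let $\nu\in Q$. Using (E1), Lemma \ref{lem:PO} and \eqref{eq:T0}, we get isomorphisms, natural in $\CG$,
\begin{align*}
H_\lambda(\CO(\nu),\CG)&\cong H_{\lambda+\ell\nu}(\CO_X,\CG(-\nu))\cong H_\lambda(\CO_X,\CG(-\nu))\\
&\cong\Hom\bigl(P,\,P\otimes_SR\Gamma(\CG(-\nu))\bigr)\cong\Hom(\CO(\nu),\CG).
\end{align*}
Call the composite $\alpha$. By Yoneda's lemma, $\alpha\circ\Phi_\lambda$ is multiplication by the element $\alpha(\mathrm{id})$ of $\End(\CO(\nu))=\tS$. Taking $\CG=\CO(\nu)$, we see that the $\tS$-algebra $\End(\Phi_\lambda\CO(\nu))$ is a free $\tS$-module of rank one. Its identity element is then a basis, so $\alpha(\mathrm{id})$ is invertible.

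Hence $\Phi_\lambda$ is bijective on $\Hom(\CO(\nu),\CG)$ for all $\nu\in Q$ and all $\CG$. These line bundles include all powers of an ample one. Since $X$ is regular, they generate $D^b(\modu(\CO_X))$ as a thick subcategory. Thus $\Phi_\lambda$ is fully faithful.

\subsection{Essential surjectivity}
The category $D^b(\modu(\CO_X))$ is idempotent complete, so the essential image of $\Phi_\lambda$ is a thick subcategory. By Proposition \ref{prop:finite} and (E1), it contains $\Phi_\kappa\CO_X$ for every $\kappa\in\tW_a\lambda$. By (E2) it then contains
\[
R\Gamma(p_\lambda(V\otimes\CE_0))=p_\lambda(V\otimes P)\otimes_S\tS
\]
for every $V\in\CC$, and hence also the direct summand $p_\lambda(V\otimes P)$. This module is projective, because $P$ is projective and $V\otimes-$ has an exact right adjoint.

Let $L$ be a simple $U_\lambda$-module. The Hopf subalgebra $Z_\Fr$ acts on $L$ and on $P/\Gm P$ by the same character, so it acts on $\Hom_\BC(P/\Gm P,L)$ by the counit. By (Z1) there is a non-zero $U$-linear map $V\to\Hom_\BC(P/\Gm P,L)$ with $V\in\CC$. It gives a surjection $p_\lambda(V\otimes P)\to L$.

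So the image of $\Phi_\lambda$ contains a projective generator. By (Z3), $U_\lambda$ has finite global dimension, and therefore $\Phi_\lambda$ is essentially surjective. \qed

\section{Equivalence of abelian categories}
\subsection{Proof of Theorem \ref{thm:main}(ii)}
Let $(D^{\leqq0},D^{\geqq0})$ be the standard $t$-structure of $D^b(\modu(U_\lambda))$, transported to $D^b(\modu(\CO_X))$ by $\Phi_\lambda$. By \eqref{eq:T0}, $R\Gamma$ is $t$-exact for it. We show that $\BFJ_y$ preserves $D^{\leqq0}$ when $y=s_i$ with $i\in I_a$, and when $y\in\Omega$.

For $i\in I$, Propositions \ref{prop:wall} and \ref{prop:finite} give
\[
\Phi_\lambda\BFJ_{s_i}\cong\BFI_i^*\Phi_{s_i\lambda}\BFJ_{s_i}\cong\BFI_i^*\Phi_\lambda,
\]
and $\BFI_i^*$ is right $t$-exact.

Now let $y=s_0$ or $y\in\Omega$, and write $y=\tau_\nu w$ with $w\in W$. The alcove $y\CA$ lies in the dominant chamber, so $\nu$ is dominant. For $\alpha\in\Delta^+$, the number of hyperplanes of direction $\alpha$ separating $\CA$ from $y\CA$ is $(\nu,\alpha^\vee)$ if $w^{-1}\alpha>0$, and one less otherwise. Hence
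\begin{equation}\label{eq:length}
|\tau_\nu|=|y|+|w^{-1}|,
\end{equation}
and $\BFJ_{\tau_\nu}\cong\BFJ_{w^{-1}}\BFJ_y$. By Proposition \ref{prop:finite} and (E1),
\[
\Phi_\lambda\BFJ_y\cong\Phi_\lambda(\BFJ_{w^{-1}})^{-1}\BFJ_{\tau_\nu}
\cong\Phi_{w\lambda}\BFJ_{\tau_\nu}\cong\Phi_{y\lambda}.
\]
For $y=s_0$ the last functor is $\BFI_0^*\Phi_\lambda$, since $s_0\lambda>\lambda$. For $y\in\Omega$ it is $T_{y\lambda,\lambda}\Phi_\lambda$, by Lemma \ref{lem:T}. In both cases $\BFJ_y$ preserves $D^{\leqq0}$.

Thus $\BFJ_b$ preserves $D^{\leqq0}$ for every positive $b$. By adjunction, $\BFJ_b^{-1}$ preserves $D^{\geqq0}$. It follows that $D^{\leqq0}\subset D_\ex^{\leqq0}$ and $D^{\geqq0}\subset D_\ex^{\geqq0}$. Two $t$-structures related by both inclusions are equal. \qed

\begin{remark}\label{rem:left}
In \cite{BR} the same generators are made to define a left action $\BFJ'$. For the $t$-structure defined by $\BFJ'$, the theorem holds with $\Phi_{w_0\lambda}$ in place of $\Phi_\lambda$, where $w_0\in W$ is the longest element. The block $U_{w_0\lambda}=U_\lambda$ is unchanged.

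To see this, put $w^*=(-w_0)w^{-1}(-w_0)$. This is an anti-automorphism of $\tW_a$ preserving lengths. We have $b_{w^*}=b_{w_0}b_wb_{w_0}^{-1}$ for $w=s_i$ ($i\in I$). The same holds for $w=\tau_\nu$ with $\nu$ regular dominant, by \eqref{eq:length} for $y=\tau_\nu w_0$. These $b_w$ generate the braid group, so $\BFJ'_w\cong\BFJ_{w_0}\BFJ_{w^*}\BFJ_{w_0}^{-1}$ for all $w\in\tW_a$. Since $\Phi_{w_0\lambda}\cong\Phi_\lambda\BFJ_{w_0}^{-1}$ and $T_{0\lambda}\Phi_{w_0\lambda}\cong\Phi_0$, the argument above applies.
\end{remark}

\subsection{Comparison with Tanisaki's equivalence}
The equivalence in \cite[Theorem 9.2]{T4} is $\CF\mapsto R\Gamma(\mathfrak K\otimes\CF)$, where $\mathfrak K$ is a splitting bundle of a sheaf of differential operators. By its definition in \cite[6.5]{T4}, $\mathfrak K$ is a vector bundle of rank $d$ on which $Z$ acts by $\chi_\lambda$. It has the form $\GO[\lambda]\otimes_\GO\CE_0$ for some $U$-equivariant action of $\GO$ on $\CE_0$.

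\begin{proposition}\label{prop:compare}
Any such bundle $\mathfrak K$ is isomorphic to $\CE_\lambda$ as a $U\otimes\CO_X$-module.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:O}(ii), both bundles are torsion-free quotients of $A(\lambda)\otimes\CE_0$. So it suffices to compare their generic fibers. Let $\xi$ be a weight of $A(\lambda)$ with $\chi_\xi=\chi_\lambda$. Lemma \ref{lem:J} gives $\xi\in W\lambda$, and then Lemma \ref{lem:blocks}(ii) gives $\xi=\lambda$. By Lemma \ref{lem:eigen}(i), $E_\lambda$ is therefore the largest quotient of $A(\lambda)\otimes E_0$ on which $Z$ acts by $\chi_\lambda$. It has dimension $d$, so it is the generic fiber of $\mathfrak K$.
\end{proof}

\section{Torus action}
\subsection{Equivariant modules}
As in \cite[Section 8]{T4}, assume that $k=(x,1)$ with $x\in N^+$, and that $C\subset H$ is a maximal torus of the centralizer of $x$. The weight gradings of $U$ and $A$ define actions of $C$. The induced action on $X$ is the $\ell$-th power of the usual one, so $C_\ell=\{c\in C\mid c^\ell=1\}$ acts trivially on $X$. Actions on modules and sheaves are required to be algebraic modulo every power of $\Gm$.

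Regard elements of $Q$ as cocharacters of $H$ by the invariant form, and let $Q_C$ consist of those with image in $C$. By (a1) and (a3), $Q_C$ has index prime to $\ell$ in the cocharacter lattice of $C$. So $\nu\mapsto\nu(\zeta)$ gives $Q_C/\ell Q_C\cong C_\ell$.

On an equivariant $\wU$-module, the operator $\gamma_\nu=k_\nu\circ\nu(\zeta)^{-1}$ ($\nu\in Q_C$) commutes with $U$ and $C$, and $\gamma_\nu^\ell\equiv1$ modulo $\Gm$. Hence the category of finitely generated equivariant $U_\lambda$-modules is a direct sum indexed by the characters of $C_\ell$. Let $\modu(U_\lambda;C)$ be the summand on which every $\gamma_\nu-\zeta^{-(\rho,\nu)}$ is topologically nilpotent. Let $\modu^\ex(\CO_X;C)$ consist of the objects of the equivariant derived category, for the usual action on $X$, which are exotic when the action is forgotten.

\subsection{Equivariant equivalence}
\begin{theorem}\label{thm:torus}
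$\Phi_\lambda$ induces an equivalence $\modu^\ex(\CO_X;C)\cong\modu(U_\lambda;C)$.
\end{theorem}
\begin{proof}
The torus $C$ fixes an idempotent of rank one in the matrix algebra $U_0/\Gm U_0$. Lift it to a fixed idempotent $\epsilon\in U_0$. Then $P\cong U_0\epsilon$ is equivariant, and after twisting by a character of $C$ we may assume $P\in\modu(U_0;C)$.

The kernel in (E3) is $C$-stable, so $\CE_\lambda$ is equivariant. Since $k_\nu=\nu(\zeta)$ on $A(\lambda)$, the operator $\gamma_\nu$ acts on $\CE_\lambda$ by the same scalar in $S$ as on $P$.

The functor $\Phi_\lambda$ and its left adjoint $\CE_\lambda^*\otimes^L_{U_\lambda}-$ thus lift to the equivariant derived categories. The unit and the counit are isomorphisms, because they become so when the action is forgotten. Under the resulting equivalence, $D^b(\modu(U_\lambda;C))$ corresponds to the sheaves on which $C_\ell$ acts trivially. These are the equivariant sheaves for the usual action of $C/C_\ell\cong C$. The assertion now follows from Theorem \ref{thm:main}(ii).
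\end{proof}

Lusztig's multiplicity formula is deduced from this equivalence in \cite[Section 10]{T4}, by applying the results of \cite{BM} on canonical bases. That deduction places no further condition on $\ell$, and we do not repeat it.

\end{document}
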